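\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Fpbar}{\overline{\mathbf F}_p}
\newcommand{\Kbar}{\overline K}
\newcommand{\Xbar}{\overline X}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Kum}{\mathrm{Kum}}

\title[Even degree cohomology over the maximal Kummer extension]{Even degree cohomology over the maximal Kummer extension, and semisimplicity modulo $p$}
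\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field. We prove that, up to finite index, the classes in $H^{2r}(\Xbar,\Q/\Z(r))$ that are invariant over a maximal Kummer extension are already invariant over one fixed number field. Lombardo and Szamuely asked whether these classes form a finite group modulo algebraic cycles. For abelian varieties we show that this is equivalent to the Tate conjecture. We also prove that over number fields the Tate conjecture implies the semisimplicity of $H^i(\Xbar,\Z/p\Z)$ for all but finitely many $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, an algebraic closure $\Kbar\subset\CC$, and a smooth projective geometrically connected $K$-variety $X$. Put $\Xbar=X\times_K\Kbar$; its cohomology is always \'etale cohomology. For a subfield $M\subset\Kbar$ we set $G_M=\Gal(\Kbar|M)$. We write $M^{\cyc}$ for the field generated over $M$ by all roots of unity, and $M^{\Kum}$ for the field generated by all roots of all elements of $M$.

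Ribet \cite{Ri} showed that abelian varieties have finite torsion over $K^{\cyc}$. R\"ossler and Szamuely \cite{RS} extended this to the finiteness of $H^i(\Xbar,\Q/\Z(j))^{G_M}$ for $M=K^{\cyc}$ and all odd $i$. After partial results of Murotani and Ozeki, Lombardo and Szamuely \cite{LS} reached $M=K^{\Kum}$. The introduction of \cite{LS} raises two further problems. The first is whether in even degree the invariants are finite modulo cycle classes. The second is to derive semisimplicity with $\Z/p\Z$-coefficients from the usual conjectures with $\Q_p$-coefficients. This note is about both.

Our first theorem is the even degree counterpart of the main result of \cite{LS}. It holds for every $X$ and depends on no conjecture. Since Kummer extensions contain all roots of unity, nothing is lost by fixing the twist.

\begin{theorem}\label{thm:main}
Let $r\ge0$. There is a finite Galois extension $K_0|K$ such that for every finite extension $L|K_0$ the subgroup
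\[
H^{2r}(\Xbar,\Q/\Z(r))^{G_{K_0}}\subset H^{2r}(\Xbar,\Q/\Z(r))^{G_{L^{\Kum}}}
\]
has finite index.
\end{theorem}

For $K\subset M\subset\Kbar$ let $Q^r(X,M)$ be the cokernel of the cycle map
\[
CH^r(X_M)\otimes\Q/\Z\longrightarrow H^{2r}(\Xbar,\Q/\Z(r))^{G_M}.
\]
The question of \cite{LS} is whether $Q^r(X,K^{\Kum})$ is finite. Let $\mathrm T^r(X,p)$ denote Tate's conjecture that the classes in $H^{2r}(\Xbar,\Q_p(r))$ with open stabilizer are spanned by cycle classes.

\begin{cor}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}
\item The group $Q^r(X,L^{\Kum})$ is finite for every finite extension $L|K$.
\item Conjecture $\mathrm T^r(X,p)$ holds for all $p$, and for all but finitely many $p$ the group $H^{2r}(\Xbar,\Z/p\Z(r))^{G_{K_0}}$ is spanned by classes of cycles on $\Xbar$.
\end{enumerate}
\end{cor}

For a large class of varieties the mod $p$ condition can be dropped. Say that $H^{2r}(X)$ is \emph{of abelian type} if there are an abelian variety $A$ over a finite extension $F|K$ and an injective linear map into a finite direct sum
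\begin{equation}\label{eq:abtype}
H^{2r}(X(\CC),\Q(r))\hookrightarrow\bigoplus_k H_1(A(\CC),\Q)^{\otimes m_k}\otimes H^1(A(\CC),\Q)^{\otimes n_k}
\end{equation}
that becomes $G_F$-equivariant after tensoring with any $\Q_p$. Abelian varieties and products of curves have this property in all even degrees. So do K3 surfaces, by the Kuga--Satake construction \cite{An}.

\begin{theorem}\label{thm:abelian}
Assume that $H^{2r}(X)$ is of abelian type. Then for every finite $L|K$ the group $H^{2r}(\Xbar,\Q/\Z(r))^{G_{L^{\Kum}}}$ is the direct sum of a divisible group and a finite group. The groups $Q^r(X,L^{\Kum})$ are all finite if and only if $\mathrm T^r(X,p)$ holds for all $p$.
\end{theorem}

Inserting known cases of the Tate conjecture gives:

\begin{cor}\label{cor:cases}
The group $Q^r(X,K^{\Kum})$ is finite in the following cases:
\begin{enumerate}
\item $X$ is a K3 surface or an abelian variety, and $r=1$ or $r=\dim X-1$;
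\item $X$ is an abelian variety of CM type, and $r$ is arbitrary.
\end{enumerate}
\end{cor}

In case (1) the Tate conjecture follows from \cite{Fa83}, \cite{An} and the hard Lefschetz theorem. In case (2) it follows from Pohlmann's theorem \cite{Po} that Tate classes are spanned by Hodge classes, together with the Hodge conjecture for CM abelian varieties. For the latter we rely on the recent preprint \cite{OAI}, which is used nowhere else.

We turn to the second problem. In positive characteristic, Cadoret, Hui and Tamagawa \cite{CHT} showed how semisimplicity passes from $\Q_p$-coefficients to $\Z/p\Z$-coefficients. Over number fields mod $p$ semisimplicity is known for abelian varieties by work of Faltings and Zarhin, while Larsen's maximality theorem \cite{La} for general $X$ concerns only a set of primes of density one. The next theorem treats all large primes.

\begin{theorem}\label{thm:ss}
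Assume that for one prime $\ell$ the $G_K$-module $H^*(\Xbar,\Q_\ell)$ is semisimple and $\mathrm T^r(X^n,\ell)$ holds for all $n$ and $r$. Then for all but finitely many primes $p$ the $G_K$-modules $H^i(\Xbar,\Z/p\Z(j))$ are semisimple for all $i$ and $j$.
\end{theorem}

Moonen \cite{Mo} proved that in characteristic $0$ the Tate conjecture for all varieties implies semisimplicity with $\Q_\ell$-coefficients. So \emph{the Tate conjecture implies the semisimplicity conjecture with finite coefficients over number fields}. In particular, the Tate conjecture alone allows one to omit the semisimplifications in \cite[Theorem 1.2]{LS}.

\begin{remarks}${}$
\begin{enumerate}
\item These results fall short of a full solution of either problem. For general $X$ we do not prove that the mod $p$ condition in Corollary \ref{cor:equiv} follows from the Tate conjecture; see Remark \ref{rem:end}~(2). Also, Theorem \ref{thm:ss} uses the existence of cycles and not only semisimplicity with $\Q_p$-coefficients, so it is not the literal analogue of the result of \cite{CHT}.
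\item The use of tame inertia weights in Theorem \ref{thm:main} follows \cite{RS} and \cite[\S5]{LS}. In odd degree it is enough to exclude every Jordan--H\"older factor. In even degree trivial factors do occur, and we must also control extensions between them modulo all powers of $p$.
\item The other input to Theorem \ref{thm:abelian} is the work of Serre and Wintenberger \cite{Wi}; related integral statements over number fields appear in \cite{CM} and \cite{SZ}. The proof of Theorem \ref{thm:ss} uses Serre's method \cite{Se72} of lifting mod $p$ characters to Hecke characters. Its final rank count is modelled on Hui's work \cite{Hui} on the independence of semisimple ranks.
\end{enumerate}
\end{remarks}

Section \ref{sec:tame} collects local facts. Theorem \ref{thm:main} and Corollary \ref{cor:equiv} are proved in Section \ref{sec:main}, Theorem \ref{thm:abelian} in Section \ref{sec:abelian}, and Theorem \ref{thm:ss} in Section \ref{sec:ss}.

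\section{Some lemmas on tame inertia}\label{sec:tame}

We write $\chi$, $\chi_p$ and $\bar\chi_p$ for the adelic, $p$-adic and mod $p$ cyclotomic characters. Frobenius elements are arithmetic. Three standard facts will be used throughout.
\begin{itemize}
\item[(F1)] For large $p$ all $H^i(\Xbar,\Z_p)$ are torsion free, by comparison with singular cohomology. Cohomology with coefficients in $\Z/p\Z$ or $\Q_p/\Z_p$ is then obtained by tensoring.
\item[(F2)] At a place $v$ of good reduction, the characteristic polynomial of $\Frob_v$ on $H^i(\Xbar,\Q_p(j))$ has coefficients in $\Z[1/Nv]$ and is independent of $p$ for $v\nmid p$. Its roots have absolute value $(Nv)^{j-i/2}$ \cite{De74}.
\item[(F3)] Over a finite extension of $K$ independent of $p$, all inertia groups at finite places not above $p$ act unipotently on $H^*(\Xbar,\Q_p)$ (see \cite[Lemma 3.3]{RS}).
\end{itemize}

Let $v$ be a place of a number field lying above $p$ and unramified over $\Q$, and let $I_v$ be an inertia group. Every continuous character $I_v\to\Fpbar^\times$ factors through the tame quotient, which is procyclic. It is a power of a fundamental character $\theta_f$ of some level $f$, and $\theta_f$ has order $p^f-1$ \cite[\S1.7]{Se72}. We choose these so that $\theta_f=\theta_{f'}^{(p^{f'}-1)/(p^f-1)}$ whenever $f\mid f'$. Then $\theta_1=\bar\chi_p$.

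\begin{definition}
A character $\lambda:I_v\to\Fpbar^\times$ has \emph{amplitude at most $C$} if for some $f$
\[
\lambda=\theta_f^{\,a_0+a_1p+\dots+a_{f-1}p^{f-1}}\qquad\text{with } a_k\in\Z,\ |a_k|\le C.
\]
We call the $a_k$ \emph{digits} of $\lambda$.
\end{definition}

Replacing $f$ by a multiple repeats the digits periodically, so amplitude is subadditive under products. Raising $\lambda$ to the $p$-th power shifts the digits cyclically.

\begin{lem}\label{lem:digits}
If $p>2C+1$, the digits of absolute value at most $C$ are determined by $\lambda$ and $f$.
\end{lem}

\begin{proof}
The differences $d_k$ of two systems of digits satisfy $|d_k|\le p-2$. The integer $\sum d_kp^k$ is divisible by $p^f-1$ and has smaller absolute value, so it vanishes. Reducing successively modulo $p$ shows that all $d_k$ vanish.
\end{proof}

\begin{theorem}[Fontaine--Laffaille, Faltings]\label{thm:FL}
Fix $i$, $j$ and a finite extension $F|K$, and put $C=i+|j|$. For large $p$ the following holds for each place $v\mid p$ of $F$ and each finite $G_F$-submodule $W$ of $H^i(\Xbar,\Q_p/\Z_p(j))$.
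\begin{enumerate}
\item The characters of $I_v$ occurring over $\Fpbar$ in the Jordan--H\"older factors of $W$ have amplitude at most $C$.
\item If all these characters are trivial, then $I_v$ acts trivially on $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p>2C+1$ as in (F1), unramified in $F$ and below places of good reduction only. The representation $H^i(\Xbar,\Q_p)$ is crystalline at $v$ \cite{Fa89}, with filtration jumps in $[0,i]$. Hence $W(-j)$ corresponds to a Fontaine--Laffaille module with jumps in $[0,i]$. The correspondence is exact, and the digits of the inertia characters of $W$ are the numbers $j-h$, where $h$ runs through the jumps \cite[Th\'eor\`eme 5.3]{FL}. This gives (1). In the situation of (2) all jumps equal $j$ by Lemma \ref{lem:digits}. A module with the single jump $j$ corresponds to the twist by $-j$ of an unramified representation.
\end{proof}

For each $p$ fix a prime $\mathfrak p$ of $\Kbar$ above $p$, and identify its residue field with $\Fpbar$.

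\begin{lem}\label{lem:cft}
Let $F$ be a number field and $p>2C+1$ a prime unramified in $F$. Let $\lambda:G_F\to\Fpbar^\times$ be a character that has amplitude at most $C$ at the places above $p$ and is unramified at the other finite places. Regard $\lambda$ as a function on ideals via the Artin map. Then there are integers $a_\sigma$ with $|a_\sigma|\le C$, indexed by the embeddings $\sigma:F\to\Kbar$, such that
\[
\lambda((x))=\prod_\sigma\sigma(x)^{a_\sigma}\bmod\mathfrak p
\]
for all totally positive $x\in\mathcal O_F$ prime to $p$.
\end{lem}

\begin{proof}
Let $v\mid p$ have residue degree $f_v$, and write $\lambda|_{I_v}$ at a level divisible by $f_v$. This character extends to the decomposition group, so it equals its $p^{f_v}$-th power. By Lemma \ref{lem:digits} its digits have period $f_v$, so we may take the level to be $f_v$. Local class field theory identifies the fundamental characters of that level with the maps $u\mapsto\tau(\bar u)^{-1}$ on local units, where $\tau$ runs through the embeddings of the residue field in $\Fpbar$ \cite[\S1.5]{Se72}. As $p$ is unramified, the pairs $(v,\tau)$ correspond bijectively to the $\sigma$. The formula now follows from global reciprocity.
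\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put
\[
V_p=H^{2r}(\Xbar,\Q_p(r)),\qquad D_p=H^{2r}(\Xbar,\Q_p/\Z_p(r)),\qquad D=\bigoplus_pD_p.
\]
Let $T_p\subset V_p$ be the image of integral cohomology and $b=\dim V_p$. Let $P_v$ be the polynomial of (F2) for $V_p$; its roots have absolute value $1$. The group $V_p/T_p$ has finite index in $D_p$ and equals it for large $p$. For a subgroup $\Gamma\subset G_K$ the Tate module of $D_p^\Gamma$ is $T_p^\Gamma$. Therefore
\begin{equation}\label{eq:corank}
D_p^\Gamma\cong(\Q_p/\Z_p)^{\dim V_p^\Gamma}\oplus(\text{finite group}).
\end{equation}

Let $K_0|K$ be any finite Galois extension such that the image of $G_{K_0}$ in $\GL(V_2)$ has connected Zariski closure. We first deal with finite extensions.

\begin{lem}\label{lem:finite}
Let $F|K_0$ be finite. Then $V_p^{G_F}=V_p^{G_{K_0}}$ for all $p$, and $D_p^{G_F}=D_p^{G_{K_0}}$ for large $p$.
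\end{lem}

\begin{proof}
We may assume $F|K_0$ is Galois, of degree $n$ say. Fix $\sigma\in\Gal(F|K_0)$. Having no eigenvalue in $\mu_n\setminus\{1\}$ on $V_2$ is a Zariski open condition satisfied by the identity. By connectedness, the coset of $G_F$ defined by $\sigma$ has Zariski dense image in the closure of the image of $G_{K_0}$. So a nonempty open subset of this coset satisfies the condition. By Chebotarev's theorem there are infinitely many good places $v$ of $K_0$ with Frobenius $\sigma$ and with $P_v(\zeta)\neq0$ for all $\zeta\in\mu_n\setminus\{1\}$.

The element $\sigma$ acts semisimply on $V_p^{G_F}$. Its eigenvalues lie in $\mu_n$ and are roots of $P_v$ when $v\nmid p$, so it acts trivially. Now fix one such $v$. For large $p$, the integer $n$ and the numbers $P_v(\zeta)$ above are units at $\mathfrak p$. The same argument then shows that $\sigma$ is trivial on $D_p^{G_F}[p]$. Having order prime to $p$, it is trivial on $D_p^{G_F}$.
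\end{proof}

Now fix a finite extension $L|K_0$ and put $M=L^{\Kum}$. For $F|L$ finite let $N_F=\Gal(MF|F^{\cyc})$. By Kummer theory $N_F$ is abelian and
\begin{equation}\label{eq:kummer}
gng^{-1}=n^{\chi(g)}\qquad(g\in\Gal(MF|F),\ n\in N_F).
\end{equation}

\begin{prop}\label{prop:Qp}
For every prime $p$ we have $V_p^{G_M}=V_p^{G_{K_0}}$.
\end{prop}

\begin{proof}
Let $\rho$ be the representation of $\Gal(M|L)$ on $W=V_p^{G_M}$. By Lemma \ref{lem:finite} it suffices to show that $\rho$ has finite image.

Let $n\in N_L$ with $\rho(n)$ close to $1$, and let $v\nmid p$ be a good place. By \eqref{eq:kummer}, conjugation by $\rho(\Frob_v)$ multiplies $\log\rho(n)$ by $Nv$. But its eigenvalues on $\End(W)$ have absolute value $1$, so $\log\rho(n)=0$. Hence $\rho(N_L)$ is finite. Over some finite extension $F|L$ the representation therefore factors through $\Gal(F^{\cyc}|F)$.

This last group is open in $\widehat\Z^\times$. It contains a product $\prod_qU_q$ of open subgroups $U_q\subset\Z_q^\times$. For $q$ unramified in $F$ we can take $U_q=\Z_q^\times$, which is the inertia group at each place above $q$. So $\rho(U_q)=1$ for almost all $q$. For the remaining $q\ne p$ the group $\rho(U_q)$ is finite, being a compact $p$-adic Lie group that is virtually pro-$q$. It follows that on an open subgroup of $G_L$
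\[
\rho(g)=\exp\bigl(\log\chi_p(g)\cdot\Theta\bigr)
\]
for some $\Theta\in\End(W)$. The representation $W$ is Hodge--Tate \cite{Fa88} and $\Theta$ is its Sen operator. Thus $\Theta$ is diagonalizable with integer eigenvalues. An eigenvalue $m$ yields Frobenius eigenvalues $(Nv)^m$ over a finite extension, so $m=0$. Hence $\Theta=0$.
\end{proof}

\begin{prop}\label{prop:modp}
For large $p$ we have $D_p^{G_M}=D_p^{G_{K_0}}$.
\end{prop}

\begin{proof}
We first choose data independent of $p$. Let $e$ be the least common multiple of the finitely many integers $m$ with $[L(\mu_m):L]\le b$. Let $F\supset L(\mu_e)$ be a number field as in (F3). Let $F'$ be the maximal metabelian extension of $F$ unramified at all finite places; it is finite over $F$. Fix a place $w$ of $F'$ of good reduction. By Lemma \ref{lem:finite} it suffices to show that $G_{F'}$ acts trivially on $W=D_p^{G_M}$ for large $p$.

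\smallskip
\emph{Step 1: the action of $G_{F'}$ on $W[p]$ is unipotent.}
At most $b$ characters of $N_L$ occur as composition factors of $W[p]\otimes\Fpbar$, and $G_L$ permutes them. By \eqref{eq:kummer} a character of order $m$ has an orbit of size $[L(\mu_m):L]$. So all these characters have order dividing $e$.

Let $U$ be a simple $\Fpbar[G_F]$-subquotient of $W[p]\otimes\Fpbar$, and let $\Delta\subset\GL(U)$ be the image of $G_F$. The normal subgroup $N_F$ acts semisimply on $U$, so its image has exponent dividing $e$. This image is central in $\Delta$, by \eqref{eq:kummer} and because $\mu_e\subset F$, and the quotient by it is abelian. Two consequences follow. First, $\Delta$ is nilpotent and acts irreducibly, so its order is prime to $p$. Second, $[g^e,h]=[g,h]^e=1$ for $g,h\in\Delta$, so $g^e$ is a scalar.

The character $\delta=(\det_U)^e$ factors through $\Gal(F^{\cyc}|F)$. For $p$ unramified in $F$, all inertia groups $I_v$ with $v\mid p$ map via $\chi_p$ onto the same subgroup $\Z_p^\times$ of that group. Hence $\delta|_{I_v}=\bar\chi_p^{\,s}$ with $s$ independent of $v$. Put $k=e\dim U\le eb$. As $e$-th powers are scalars, every character $\lambda$ of $I_v$ on $U$ satisfies
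\[
\lambda^k=\bar\chi_p^{\,s}.
\]
By Theorem \ref{thm:FL}~(1), $\lambda$ has amplitude at most $C=3r$. Assume $p>2ebC+1$. The character $\lambda^k$ equals its $p$-th power, so by Lemma \ref{lem:digits} its digits are all equal. Thus $\lambda=\bar\chi_p^{\,m}$ with $|m|\le C$. The congruence $km\equiv s\pmod{p-1}$ shows that $m$ depends neither on $\lambda$ nor on $v$.

Since $\Delta$ has order prime to $p$, the groups $I_v$ with $v\mid p$ act on $U$ by the scalar $\bar\chi_p^{\,m}$. For the same reason the other inertia groups, which act unipotently, act trivially. So $U\otimes\bar\chi_p^{-m}$ is unramified at all finite places. It factors through the metabelian group $\Gal(MF|F)$, and is therefore trivial on $G_{F'}$. It follows that $P_w((Nw)^m)\equiv0\pmod p$. The finitely many rational numbers $P_w((Nw)^m)$ with $0<|m|\le C$ are nonzero by (F2). Hence $m=0$ for large $p$, and $G_{F'}$ acts trivially on $U$.

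\smallskip
\emph{Step 2: the action of $G_{F'}$ on $W$ is trivial.}
Let $\Pi$ be the image of $G_{F'}$ in the automorphism group of $W[p^n]$, for any $n\ge 1$. Each quotient $W[p^{a+1}]/W[p^a]$ embeds in $W[p]$, so $\Pi$ is a $p$-group by Step 1. For large $p$ there is $g\in G_{F'}$ with $\bar\chi_p(g)\ne1$. Conjugation by $g$ on the image of $N_{F'}$ in $\Pi$ has $p$-power order, and by \eqref{eq:kummer} it is the $\chi_p(g)$-th power map. This forces that image to be trivial. So $\Pi$ is a quotient of $\Gal(F'^{\cyc}|F')$.

We claim that $\Pi$ is unramified at all finite places. Above $p$ this is Theorem \ref{thm:FL}~(2). At good places not above $p$ it is clear. At a bad place above a prime $q$, the inertia group in $\Gal(F'^{\cyc}|F')$ lies in $\Z_q^\times$, so it has trivial image in $\Pi$ once $p>q$. Thus $\Pi$ is a quotient of the narrow class group of $F'$, and it is trivial for large $p$. None of the bounds on $p$ depends on $n$.
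\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quotient $D_p^{G_M}/D_p^{G_{K_0}}$ is finite for every $p$ by \eqref{eq:corank} and Proposition \ref{prop:Qp}. It vanishes for large $p$ by Proposition \ref{prop:modp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Let $C_p\subset V_p$ be the span of the classes of cycles on $\Xbar$. Let $E_p$ be its image in $D_p$, and put $E=\bigoplus E_p$. By Lemma \ref{lem:finite} the group $G_{K_0}$ fixes $C_p$, and $\mathrm T^r(X,p)$ says that $C_p=V_p^{G_{K_0}}$.

Let $K\subset M'\subset\Kbar$. Summing a cycle over its conjugates shows that cycles on $X_{M'}$ span $C_p^{G_{M'}}$. The image of this space has finite index in $E_p^{G_{M'}}$, and equals it when $p\nmid[K_0:K]$. So $Q^r(X,M')$ is finite exactly when $D^{G_{M'}}$ has finite image in $D/E$. Applying Theorem \ref{thm:main} to the fields $LK_0$, we find that (1) is equivalent to the finiteness of $D^{G_{K_0}}/E$.

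By \eqref{eq:corank}, the $p$-part of this quotient is finite if and only if $\mathrm T^r(X,p)$ holds. As the divisible group $E_p$ is a direct summand of $D_p^{G_{K_0}}$, the $p$-part vanishes if and only if $D_p[p]^{G_{K_0}}=E_p[p]$. For large $p$ we have $D_p[p]=H^{2r}(\Xbar,\Z/p\Z(r))$. Moreover, the lattice of cycle classes in singular cohomology is $p$-saturated for large $p$, and then $E_p[p]$ is the span of the cycle classes.
\end{proof}

\section{Proof of Theorem \ref{thm:abelian}}\label{sec:abelian}

We use the following results; see \cite[Th\'eor\`emes 1 and 2]{Wi} and \cite[nos.~133--138]{SeIV}.

\begin{theorem}[Serre, Wintenberger]\label{thm:SW}
Let $A$ be an abelian variety over a number field $F$. Let $\Gamma_p$ be the image of $G_F$ in $\GL(T_pA)$, and let $\mathcal G_p$ be its schematic closure over $\Z_p$. After replacing $F$ by a suitable finite extension, the following hold.
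\begin{enumerate}
\item The generic fibres of the $\mathcal G_p$ are connected and reductive. The configuration of weights of a maximal torus on $T_pA\otimes\overline\Q_p$ is independent of $p$.
\item For large $p$, the group $\mathcal G_p$ is a reductive group scheme over $\Z_p$ with connected fibres.
\item The index of $\Gamma_p$ in $\mathcal G_p(\Z_p)$ is bounded independently of $p$.
\end{enumerate}
\end{theorem}

These properties persist under finite extensions. So we may take $K_0$ large enough for both \eqref{eq:abtype} and Theorem \ref{thm:SW} to hold with $F=K_0$.

\begin{prop}\label{prop:divisible}
If $H^{2r}(X)$ is of abelian type, then $D_p^{G_{K_0}}$ is divisible for large $p$.
\end{prop}

\begin{proof}
For large $p$ the map \eqref{eq:abtype} identifies $T_p$ with a saturated sublattice of a fixed tensor construction on $T_pA$. This sublattice is stable under $\Gamma_p$, hence under $\mathcal G_p$. Let $\bar{\mathcal G}_p$ be the special fibre. By \eqref{eq:corank} we have to prove that
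\[
\dim(T_p/pT_p)^{\Gamma_p}\le\dim V_p^{\Gamma_p}.
\]
The roots of $\mathcal G_p$ are differences of weights of $T_pA$. So by Theorem \ref{thm:SW}~(1) there are only finitely many possibilities for the root datum together with the weights of $T_pA$ and of $T_p$. In particular, the generic fibres fall into finitely many conjugacy classes over $\overline\Q_p\cong\CC$. Their degrees as subvarieties of matrix space are thus bounded, and by specialization so are those of the $\bar{\mathcal G}_p$.

We first show that for large $p$ every $x\in(T_p/pT_p)^{\Gamma_p}$ is fixed by $\bar{\mathcal G}_p$. Otherwise some coordinate of $gx-x$, multiplied by a power of $\det g$, is a polynomial of bounded degree that vanishes on the image of $\Gamma_p$ but not on $\bar{\mathcal G}_p$. Put $n=\dim\bar{\mathcal G}_p$. The zero locus of this polynomial in $\bar{\mathcal G}_p$ has bounded degree and dimension less than $n$, so it has $O(p^{n-1})$ points over $\F_p$. On the other hand, $\bar{\mathcal G}_p(\F_p)$ has at least $(p-1)^n$ elements, and the image of $\Gamma_p$ has bounded index in it by Theorem \ref{thm:SW}~(2) and (3). This is impossible for large $p$.

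Hence $\dim(T_p/pT_p)^{\Gamma_p}$ is at most the multiplicity of the trivial module among the composition factors of the $\bar{\mathcal G}_p$-module $T_p\otimes\Fpbar$. Only finitely many highest weights occur in the representations $V_p\otimes\overline\Q_p$. For large $p$ the corresponding Weyl modules remain irreducible in characteristic $p$. Comparing characters, we see that the multiplicity is the same as in characteristic $0$, where it equals $\dim V_p^{\Gamma_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Let $L|K$ be finite, and apply Proposition \ref{prop:modp} to $LK_0$. For large $p$ it shows that $D_p^{G_{L^{\Kum}}}$ is the group of invariants of a subgroup of $\Gal(K_0|K)$ in $D_p^{G_{K_0}}$. If also $p\nmid[K_0:K]$, it is a direct summand of $D_p^{G_{K_0}}$, hence divisible by Proposition \ref{prop:divisible}. The first assertion follows, using \eqref{eq:corank} for the remaining $p$.

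If $\mathrm T^r(X,p)$ holds for all $p$, then $E_p$ is the maximal divisible subgroup of $D_p^{G_{K_0}}$. So $D^{G_{K_0}}/E$ is finite by Proposition \ref{prop:divisible}. We saw in the proof of Corollary \ref{cor:equiv} that all $Q^r(X,L^{\Kum})$ are then finite. The converse is part of that corollary.
\end{proof}

\section{Proof of Theorem \ref{thm:ss}}\label{sec:ss}

Let $H$ be the direct sum of the spaces $H^i(X(\CC),\Q)$ over some set of degrees, and write $h=\dim H$. Let $\rho_p$ be the Galois representation on $H\otimes\Q_p$. Let $\bar\rho_p$ be its reduction with respect to the lattice of integral cohomology. A connected reductive subgroup $G\subset\GL(H)$ extends, by schematic closure in the automorphism group of this lattice, to a reductive group scheme over some $\Z[1/N]$. We denote the extension again by $G$. Theorem \ref{thm:ss} will follow from an unconditional statement.

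\begin{theorem}\label{thm:parabolic}
Let $G\subset\GL(H)$ be a connected reductive group over $\Q$, and let $F|K$ be finite. Assume that $\rho_p(G_F)\subset G(\Q_p)$ for all $p$, and that $\rho_\ell(G_F)$ is Zariski dense in $G_{\Q_\ell}$ for one prime $\ell$. Then for large $p$ the group $\bar\rho_p(G_F)$ lies in no proper parabolic subgroup of $G_{\Fpbar}$, and $\bar\rho_p$ is a semisimple representation of $G_K$.
\end{theorem}

The idea is that a proper parabolic subgroup has more characters than $G$. They give rise to Hecke characters, and we show that the $\ell$-adic representation has no room for so many.

\begin{proof}
As $G$ is connected, we may enlarge $F$. We assume that it is Galois over $K$ and satisfies (F3). Fix a maximal torus $S$ of $G_{\Kbar}$ and a basis of $H\otimes\Kbar$ in which $S$ lies in the diagonal torus $\Gm^h$. The basis, the torus, and the finitely many parabolic subgroups containing $S$ can be reduced modulo $\mathfrak p$ for large $p$.

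Suppose the first assertion fails for all $p$ in an infinite set $\mathcal P$. After shrinking $\mathcal P$ and conjugating in $G(\Fpbar)$, we may assume that $\bar\rho_p(G_F)\subset P(\Fpbar)$ for a fixed proper parabolic subgroup $P\supset S$. Let $c$ be the rank of the character group of $G_{\Kbar}$. Then $P$ has characters $\psi_0,\dots,\psi_c$ whose restrictions to $S$ are multiplicatively independent. On $S$ write
\[
\psi_j(t_1,\dots,t_h)=t_1^{n_{j1}}\cdots t_h^{n_{jh}}.
\]
The semisimple part of an element of $P(\Fpbar)$ is conjugate in $P$ to an element of $S$. So for $g\in G_F$ and $p\in\mathcal P$ we have:
\begin{itemize}
\item[$(*)$] the eigenvalues of $\bar\rho_p(g)$, suitably ordered, form a point $t\in S(\Fpbar)$ such that $\psi_j(t)=\psi_j(\bar\rho_p(g))$ for all $j$.
\end{itemize}

\smallskip
\emph{Step 1: the characters $\psi_j\circ\bar\rho_p$ come from characteristic $0$.}
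By (F3) and $(*)$ they are unramified at the finite places not above $p$. For $v\mid p$, apply $(*)$ to an element of $I_v$ that generates the tame quotient topologically. We find that $\psi_j\circ\bar\rho_p=\prod_i\lambda_i^{n_{ji}}$ on $I_v$, where the $\lambda_i$ are the inertia characters of $\bar\rho_p$ in some order. By Theorem \ref{thm:FL}~(1) this character has amplitude bounded independently of $p$.

Lemma \ref{lem:cft} now applies. Its exponents are bounded, so after shrinking $\mathcal P$ we may assume that they do not depend on $p$. We obtain homomorphisms $\Phi_j(x)=\prod_\sigma\sigma(x)^{a_{j\sigma}}$ such that
\begin{equation}\label{eq:hecke}
(\psi_j\circ\bar\rho_p)((x))=\Phi_j(x)\bmod\mathfrak p
\end{equation}
for all $p\in\mathcal P$ and all totally positive $x\in\mathcal O_F$ prime to $p$. Since $\mathcal P$ is infinite, the $\Phi_j$ are trivial on the group $U^+$ of totally positive units.

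\smallskip
\emph{Step 2: their values are monomials in Frobenius eigenvalues.}
Let $\Sigma$ be the set of good primes $v\nmid\ell$ of $F$ that have a totally positive generator $x_v$. Fix $v\in\Sigma$ and consider the eigenvalues of $\Frob_v$ in $\Kbar$. They have only finitely many orderings. So one ordering $t_v$ reduces to a point as in $(*)$ for infinitely many $p\in\mathcal P$. A relation between algebraic numbers that holds modulo infinitely many primes is an equality. Applying this to the equations of $S$ and to \eqref{eq:hecke}, we get
\begin{equation}\label{eq:tv}
t_v\in S(\Kbar),\qquad\psi_j(t_v)=\Phi_j(x_v)\quad(0\le j\le c).
\end{equation}

\smallskip
\emph{Step 3: comparison with $\rho_\ell$.}
Fix an embedding $\Kbar\subset\overline\Q_\ell$, and let $F'$ be the narrow Hilbert class field of $F$. Consider the maximal abelian extension of $F$ unramified outside $\ell$ and $\infty$. Its Galois group over $F'$ is $(\mathcal O_F\otimes\Z_\ell)^\times/\overline{U^+}$, where for $v\in\Sigma$ the element $\Frob_v$ corresponds to $x_v$. Hence there is a continuous homomorphism
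\[
\Phi:G_{F'}\to(\overline\Q_\ell^\times)^{c+1}\qquad\text{with}\qquad\Phi(\Frob_v)=(\Phi_j(x_v))_j\quad(v\in\Sigma).
\]
Let $G'\subset G\times\Gm^{c+1}$ be the Zariski closure over $\overline\Q_\ell$ of $(\rho_\ell,\Phi)(G_{F'})$. By Chebotarev's theorem the Frobenius elements at primes of $\Sigma$ are Zariski dense in $G'$. By \eqref{eq:tv}, every point $(g,y_0,\dots,y_c)$ of $G'$ therefore satisfies
\[
\prod_{\pi\in\mathfrak S_h}\Bigl(y_j-\prod_{i=1}^h\alpha_{\pi(i)}^{n_{ji}}\Bigr)=0\qquad(0\le j\le c),
\]
where the $\alpha_i$ are the eigenvalues of $g$. These are closed conditions, because the left hand sides are symmetric in the $\alpha_i$.

So the projection $G'\to G$ has finite fibres. It is surjective, as $G$ is connected and $\rho_\ell$ has dense image. The identity component of $G'$ is thus isogenous to $G$, and its character group has rank $c$. Consequently there are integers $m_0,\dots,m_c$, not all zero, with $\prod y_j^{m_j}=1$ on $G'$.

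The character $\psi=\prod\psi_j^{m_j}$ is nontrivial on $S$, yet $\psi(t_v)=1$ for all $v\in\Sigma$ by \eqref{eq:tv}. The characteristic polynomial map $\Gm^h\to\mathbf A^{h-1}\times\Gm$ is finite. Hence the image $Z$ of $\ker(\psi|_S)$ is closed and has dimension less than $\dim S$. It contains the characteristic polynomials of the $\rho_\ell(\Frob_v)$ for $v\in\Sigma$. By density it contains those of all elements of $G$, and in particular the image of $S$. This contradicts $\dim Z<\dim S$ and proves the first assertion.

\smallskip
For the second assertion we use \cite[Th\'eor\`eme 5.4]{Se05}. It states that a $G$-completely reducible subgroup of $G(\Fpbar)$ acts semisimply on every $G$-module whose weights $\mu$ all satisfy $\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle<p$. A subgroup lying in no proper parabolic subgroup is $G$-completely reducible, and the weights of $H$ do not depend on $p$. So $\bar\rho_p$ is semisimple on $G_F$ for large $p$. It is then semisimple on $G_K$ as soon as $p\nmid[F:K]$.
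\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Take $H=H^*(X(\CC),\Q)$ and put $d=\dim X$. Poincar\'e duality and the K\"unneth formula identify $H^{\otimes m}\otimes(H^\vee)^{\otimes n}$ with $H^*(X^{m+n}(\CC),\Q(nd))$. Let $G\subset\GL(H)$ be the subgroup fixing, for all $m$ and $n$, the classes of all cycles of codimension $nd$ on $\Xbar^{m+n}$.

Let $G_\ell^\circ$ be the identity component of the Zariski closure of $\rho_\ell(G_K)$. It is reductive by assumption, so it is the pointwise stabilizer of its invariants in the above tensor spaces \cite[Proposition 3.1]{De82}. By (F2) these invariants lie in degree $2nd$, and by the Tate conjecture they are spanned by cycle classes. Hence $G_{\Q_\ell}=G_\ell^\circ$. In particular $G$ is connected and reductive.

Finitely many cycle classes suffice to define $G$. Let $F$ be a common field of definition of the corresponding cycles. Their classes are $G_F$-invariant in $p$-adic cohomology for every $p$, so $\rho_p(G_F)\subset G(\Q_p)$ for all $p$. For $p=\ell$ the image is Zariski dense. Theorem \ref{thm:parabolic} and (F1) now give the case $j=0$, and twisting by a character preserves semisimplicity.
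\end{proof}

\begin{remarks}\label{rem:end}${}$
\begin{enumerate}
\item The hypotheses of Theorem \ref{thm:parabolic} also hold if $H^i(X)$ satisfies the Mumford--Tate conjecture at all primes. One takes for $G$ the Mumford--Tate group, and uses Serre's theorem \cite[no.~133]{SeIV} that a single finite extension makes all monodromy groups connected. A proof of this conjecture for hyper-K\"ahler varieties in every degree is given in the preprint \cite{IZ}.
\item The proof of Theorem \ref{thm:parabolic} only detects subgroups having more characters than $G$. It cannot exclude that for infinitely many $p$ the mod $p$ image lies in a semisimple subgroup of maximal rank, such as $\mathrm{SO}_{2n}\subset\mathrm{SO}_{2n+1}$ with $n\geq2$. Such a subgroup can have additional invariants. This is why we do not obtain Theorem \ref{thm:abelian} for arbitrary $X$.
\end{enumerate}
\end{remarks}

\end{document}
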